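\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\one}{\mathbf{1}}
\newcommand{\nodd}{n_{\mathrm{odd}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Degree Sequences of Affiliation Networks:\\A Greedy Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the network formation game of Borgs, Chayes, Ding and Lucier, agents pay to host events, and two agents become linked if they meet often enough. Their main existence theorem asserts that every degree sequence obeying three counting conditions is realized, up to bounded error, by a connected equilibrium network.

We give a short greedy construction of such equilibria, which needs one stability argument and no outside results. We also show that the theorem, exactly as printed, is false: the three conditions allow sequences at distance $\Omega(n)$ from those of all connected equilibrium networks. Under the original conditions, our construction gives the original conclusion with one explicit extra error term, whose order is correct on the counterexample. The term vanishes when there are no vertices of degree one, when there are none of degree two, and whenever the second condition holds with its summands rounded down to even numbers. The corollary on power laws is recovered in full.
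\end{abstract}

\section{Introduction}

Social networks tend to be clustered and to have heavy-tailed degrees, and it is natural to ask whether self-interested agents would produce these features. Borgs, Chayes, Ding and Lucier \cite{BCDL} studied this question in a game where the agents choose events to host, and links arise from repeated meetings. They showed that equilibrium networks must contain many triangles. Their main construction, Theorem 5.1 of \cite{BCDL}, is meant to show that these networks can nevertheless have a wide range of degree sequences.\footnote{Statements and numbering refer to the arXiv version of \cite{BCDL}.}

That construction first attaches small cliques to vertices of large degree. It then builds a separate graph for each remaining degree, in one of two ways, using the existence of connected regular graphs of girth at least five. These graphs are cut open and glued together, and the earlier steps are then reworked to make room for vertices of degree one. Stability is discussed piece by piece, on the basis of a general analysis of best responses.

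In this paper we keep the initial attachment of cliques and replace the rest by a single greedy step. The remaining cliques, of all sizes, are placed in a row, and edges are added between them for as long as possible. No girth condition is needed, since it is enough that two cliques are joined at most once. Stability is verified once, directly from the definition.

\paragraph{Results}
We first show that a simple class of networks made of cliques is supported at equilibrium (Theorem \ref{thm.plan}). The greedy construction stays within this class. Under the hypotheses of \cite[Theorem 5.1]{BCDL}, it gives a connected network whose degrees miss their targets by at most $2\Delta+O(K^3)$ in total (Theorem \ref{thm.main}). Here $K$ is the degree cutoff in the hypotheses, and $\Delta$ is an explicit measure of the surplus of degree-one vertices. Each agent invites at most $K+2$ others, against $K+3$ in \cite{BCDL}.

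The bound claimed in \cite{BCDL} has no term $\Delta$. We do not prove that bound, because it is false: Corollary \ref{cor.counter} gives admissible sequences with $K=6$ for which the smallest possible error has order $\Delta=n/13$. The original conclusion does hold in all the cases listed in Corollary \ref{cor.repair}, one of which is the original statement with a parity correction to one hypothesis. It also holds for the power laws of \cite[Corollary 5.2]{BCDL} (Corollary \ref{cor.power}). The proof of Theorem \ref{thm.main} uses only Theorem \ref{thm.plan}; Section \ref{sec.obstruction} serves to explain why the correction is needed.

\paragraph{Related Work}
Affiliation networks go back to Breiger \cite{Breiger}. Strategic models in which agents choose which groups to join have since been studied by Fershtman and Persitz \cite{FP}. For the present game we know of no proof of the degree sequence theorem besides the argument in \cite{BCDL}, and of no earlier correction.

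We take from \cite{BCDL} the use of nested events, the idea of joining cliques by edges that both ends pay for, and the pendant cliques of our Steps 1 and 2. Fact \ref{fact.bridge} and Corollary \ref{cor.cluster} are also theirs, and we reprove them to be self-contained. Removing vertices while tracking residual degrees is in the spirit of Havel \cite{Havel} and Hakimi \cite{Hakimi}, and the maximality argument in Step 3 is a standard device.

Our counterexample rests on a parity refinement of a known bound: a connected graph with every edge in a triangle has at least $3(n-1)/2$ edges. This bound answers a question of Erd\H{o}s and is due to Catlin, Grossman, Hobbs and Lai; see \cite{CMMM} for its history. Odd degrees and bridges interact in a related way in the degree sequences of cactus graphs \cite{BBPRR}.

\section{The Model}

Let $V$ be a set of $n$ agents. A strategy for $v\in V$ is a finite list of \emph{events} $P_{v,i}\subseteq V$, held at \emph{rates} $r_{v,i}>0$. A choice of strategies for all agents is a \emph{configuration}. We write $M^w_{u,v}$ for the total rate of the events held by $w$ that contain both $u$ and $v$, and set $M_{u,v}=\sum_w M^w_{u,v}$. The resulting network joins $u\neq v$ when $M_{u,v}\geq 1$. The set of neighbors of $v$ is $N_v$.

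\paragraph{Utility Model}
Given constants $a,b,c>0$, agent $v$ receives
\[
\mathcal U_v=a|N_v|-\sum_i r_{v,i}\bigl(c\,|P_{v,i}\setminus\{v\}|+b\bigr).
\]
Put $\gamma=a/c$. In \cite{BCDL} the fixed cost $b$ is positive and arbitrarily small. Our constructions work whenever
\begin{equation}\label{eq.range}
1/2<\gamma\leq 2/3\qquad\text{and}\qquad 0<b\leq 2a-c .
\end{equation}

\paragraph{Stability}
A configuration is \emph{stable} if it is a Nash equilibrium, and its network is then \emph{supportable}. The network is \emph{$K$-supportable} if the stable configuration can be chosen so that each agent invites at most $K$ others in all.

\section{A Class of Stable Networks}

A \emph{plan} consists of a partition of $V$ into \emph{clubs}, a choice of one \emph{guest} for some of the clubs with at least two members, and a set of disjoint pairs of agents, called \emph{partners}. Members of two-person clubs may not have partners. The \emph{network} of the plan joins two agents if they are clubmates, if they are partners, or if one is the guest of the other's club.

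The \emph{diagram} of the plan is a multigraph whose nodes are the clubs. A \emph{guest edge} joins each club with a guest to the club containing that guest, and a \emph{partner edge} joins the clubs of each pair of partners. We call the plan \emph{simple} if its diagram has no loops or parallel edges and no guest edge lies on a cycle. If the diagram is connected, then so is the network.

\begin{theorem}\label{thm.plan}
Assume \eqref{eq.range}. The network $G$ of a simple plan arises from a stable configuration in which each agent invites only her clubmates, her club's guest and her partner.
\end{theorem}

\begin{proof}
Each member of a club $A$ with $|A|\geq2$ holds a \emph{club event} at rate $1/|A|$, attended by $A$, its guest and her own partner (when these exist). Each agent with a partner also holds an event for just the two of them, at the rate that brings her total rate to $1/2$.

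\smallskip\noindent{\bf Meeting rates.}
Suppose $x\neq y$ attend an event held by $v\in A$. Each of them is a member of $A$, the guest of $A$, or the partner of $v$. This gives a path through $A$ between their clubs, with at most two edges, and if there are two then one is a guest edge. As the plan is simple, all meetings of $x$ and $y$ give the same path.

If the path is trivial or is a single guest edge, then $x$ and $y$ meet exactly at the $|A|$ club events of $A$. If they are partners, they meet exactly at their own events. In both cases $M_{x,y}=1$. Otherwise one of them is the partner of $v$ and the other is not $v$. They then meet only at the club event of $v$, and $|A|\geq3$. Thus $M_{x,y}=1$ on the edges of $G$, and $M_{x,y}\leq1/3$ on all other pairs.

\smallskip\noindent{\bf Best responses.}
Fix $v$, and let $e_u=1-\sum_{w\neq v}M^w_{u,v}\geq0$. Any strategy that gives $v$ the neighbor set $S$ costs at least
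\[
f(S)=c\sum_{u\in S}e_u+b\max_{u\in S}e_u ,\qquad f(\emptyset)=0 .
\]
Her present strategy costs exactly $f(N_v)$. Indeed, she invites only neighbors, each at rate $e_u$, and if she holds any events then some invitee attends them all. For $u\in N_v$ we have $e_u\leq1/2$, so adding $u$ to a set raises $f$ by at most $(b+c)/2\leq a$. For $u\notin N_v$ we have $e_u\geq2/3$, so adding $u$ raises $f$ by at least $2c/3\geq a$. Hence $S=N_v$ maximizes $a|S|-f(S)$.
\end{proof}

\section{Constraints on Supportable Networks}\label{sec.obstruction}

Throughout this section $\gamma<1$, and $b>0$ is arbitrary. A \emph{local bridge} is an edge that lies in no triangle. The next two statements are proved in Appendix A.

\begin{fact}[{\cite[Theorem 4.3]{BCDL}}]\label{fact.bridge}
The local bridges of a supportable graph form a matching.
\end{fact}

The \emph{clustering coefficient} is the average, over vertices of degree at least two, of the fraction of pairs of neighbors that are adjacent.

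\begin{cor}[{\cite[Theorem 4.7]{BCDL}}]\label{cor.cluster}
A connected supportable graph with $n\geq3$ vertices and average degree $\bar d$ has clustering coefficient at least $1/(2\bar d)$.
\end{cor}

Fact \ref{fact.bridge} also restricts the degree sequence, in a way that depends on parity. Define
\[
\psi(d)=2d-6+\one_{\{d\text{ odd}\}} .
\]

\begin{theorem}\label{thm.necessary}
Every connected supportable graph $G$ satisfies $\sum_v\psi(\deg v)\geq-6$.
\end{theorem}

\begin{proof}
Grow a subgraph $F$ from a single vertex. While $F\neq G$, take a missing edge with an end in $F$. Add this edge if it is a local bridge of $G$, and otherwise add a triangle containing it. Let $\beta$ count the local bridges of $G$ lying in $F$, and let $\omega$ count the vertices incident with an odd number of the other edges of $F$. The quantity
\[
\Phi=4|E(F)|-6|V(F)|+2\beta-\omega
\]
starts at $-6$, and we check that it never decreases. A local bridge changes it by at least $4-6+2=0$. A triangle with three new edges brings at most two new vertices and changes no parity, so the change is at least $12-12=0$. A triangle with $j\in\{1,2\}$ new edges brings at most $j-1$ new vertices and changes two parities, so the change is at least $4j-6(j-1)-2\geq0$.

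When $F=G$, the $2\beta$ ends of the local bridges are distinct by Fact \ref{fact.bridge}. Each of them has odd degree or is counted by $\omega$. So at least $2\beta-\omega$ vertices have odd degree, and $\sum_v\psi(\deg v)\geq\Phi\geq-6$.
\end{proof}

\section{Realizing Degree Sequences}

Let $D=(d_1,\dots,d_n)$ be a sequence of positive integers, and let $n_k$ be the number of entries equal to $k$. The hypotheses of \cite[Theorem 5.1]{BCDL}, for an integer $K\geq 1$, are
\begin{align}
n_2+\dots+n_K&\geq\textstyle\sum_{k>K}k\,n_k,\tag{A1}\label{A1}\\
n_2&\leq\textstyle\sum_{k\geq6}(k-3)\,n_k,\tag{A2}\label{A2}\\
3n_1&\leq\textstyle\sum_{k\geq4}n_k.\tag{A3}\label{A3}
\end{align}
The conclusion claimed there, for $1/2<\gamma<2/3$, is that some connected $(K+3)$-supportable graph has degree sequence $D'$ with $\|D-D'\|_1\leq C_K$, where $C_K$ depends only on $K$. Set
\[
\sigma=\sum_{k\geq2}(k-3)\,n_k,\qquad
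\nodd=n_3+n_5+\cdots,\qquad
\Delta=\max\Bigl\{0,\;n_1-\frac{\nodd}{3}-\frac{\sigma}{2}\Bigr\}.
\]
Note that \eqref{A2} gives $\sigma\geq0$. All constants implied by $O(\cdot)$ are absolute.

\begin{theorem}\label{thm.main}
Assume \eqref{eq.range}, and let $D$ satisfy \eqref{A1}--\eqref{A3}. Then some connected $(K+2)$-supportable graph has degree sequence $D'$ with
\[
\|D-D'\|_1\leq2\Delta+O(K^3).
\]
\end{theorem}

\begin{proof}
We build a simple plan on $V=\{1,\dots,n\}$. Call $v$ a \emph{leaf} if $d_v=1$ and a \emph{hub} if $d_v>K$. By \eqref{A3} some agent is not a leaf, and so $K\geq2$ by \eqref{A1}. An agent is \emph{active} if she is not a leaf and is not yet in a club. Each agent has a \emph{demand}, initially $d_v$, which is the number of neighbors she still needs. Let $R$ denote the current largest demand of an active agent.

To \emph{hang} a set $A$ of active agents is to make it a club, choose an active agent of demand $R$ as its guest, and lower the guest's demand by $|A|$. We only hang agents of demand less than $R$, so the guest stays active. A leaf who receives a partner becomes a one-person club.

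\smallskip\noindent{\bf Step 1: Hanging pairs.}
While two active agents have demand $2$, hang them. The sum of $(\text{demand}-3)$ over the active agents remains equal to $\sigma\geq0$. Hence $R\geq4$ each time, and no demand falls below $2$.

\smallskip\noindent{\bf Step 2: Serving the hubs.}
While $R>K+2$ and, for some $3\leq k\leq K$, there are $k$ active agents with $d_v=k$, do the following. If $k\geq4$ and at least $K$ leaves are unused, hang $k-1$ of these agents and give each an unused leaf as partner. Otherwise hang all $k$.

Since $R$ never increases, as long as $R>K+2$ every guest so far has been a hub and has kept demand at least $3$. So until then no hub is hung, and the other active agents still have demand $d_v$. In particular, every agent hung in either step has her demand met exactly. Also, until then each hanging lowers the number of active non-hubs and the total demand of the hubs by the same amount. If Step 2 stops with $R>K+2$, then fewer than $k$ active agents have $d_v=k$ for each $2\leq k\leq K$, so \eqref{A1} bounds the total demand of the hubs by $K^2$. In any case, the demands exceeding $K+2$ now sum to at most $K^2$.

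\smallskip\noindent{\bf Step 3: Joining the rest greedily.}
For each $3\leq k\leq K+2$, split the active agents of demand $k$ into \emph{core} clubs of size $k$, leaving fewer than $k$ over. Every core agent now lacks just a partner. The agents still active number $O(K^2)$ and have total demand $O(K^3)$. Let $s=\sum(|A|-2)$, summed over the core clubs, and let $\ell$ be the number of unused leaves. Reserve $\min\{s,\ell\}$ of these leaves. Call the other unused leaves, and the agents still active, \emph{spare}.

Place the core clubs in a row. If there are spare agents, put one or two of them at the ends of the row as one-person clubs, so that an even number remain. The row is nonempty, since someone was active after Step 2. Link each two consecutive clubs by a pair of partners. This leaves at least $s$ core agents without partners, so we can partner every reserved leaf with one of them. Split the remaining spare agents into two-person clubs, with any agent in the row as their guest.

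Finally, while two unlinked core clubs each have a member without a partner, make these members partners. When this stops, the core clubs that still have such a member are pairwise linked. Each has at most $K+1$ links, so there are at most $K+2$ of them. Thus at most $(K+2)^2$ core agents lack a partner.

\smallskip\noindent{\bf Stability.}
The clubs of the row span a connected subgraph of the diagram, with only partner edges and no loops or parallel edges. The rest of the diagram is obtained by attaching one pendant node at a time: first the reserved leaves and spare pairs, then the hung clubs in reverse order of creation, then their leaves. So the plan is simple and its network is connected. By Theorem \ref{thm.plan}, the network is $(K+2)$-supportable.

\smallskip\noindent{\bf Counting the error.}
A spare agent of demand $r\geq1$ gains at most two neighbors through her own club or partner, so she misses her demand by at most $r$. She also adds at most one to the degree of a guest. The only other errors come from core agents without partners. Therefore
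\[
\|D-D'\|_1\leq2\max\{0,\ell-s\}+O(K^3),
\]
and it suffices to show $\ell-s\leq\Delta+O(K^2)$. Observe that a member of a core club of size $k$ contributes $1-2/k\geq1/3$ to $s$.

Suppose first that Step 1 never lowered a demand to $2$. We may assume $\ell\geq K$. Then every hung agent with $d_v\geq4$ was hung in Step 2 and took one leaf with her. By \eqref{A3}, at least $3\ell$ agents were active after Step 2, and so $s\geq\ell-O(K^2)$.

Otherwise $R$ reached $4$ in Step 1, so Step 2 did nothing and $\ell=n_1$. Step 1 preserves the parity of every demand, and the sum of $(\text{demand}-3)$ over the active agents. It therefore left exactly $\nodd$ active agents of demand $3$ and at least $\sigma$ of demand $4$. Hence $s\geq\nodd/3+\sigma/2-O(1)\geq\ell-\Delta-O(1)$.
\end{proof}

We next list cases in which this is the conclusion claimed in \cite{BCDL}.

\begin{cor}\label{cor.repair}
In Theorem \ref{thm.main} we have $\Delta=0$, and so $\|D-D'\|_1=O(K^3)$, in each of the following cases:
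\begin{enumerate}
\item $n_1=0$ or $n_2=0$;
\item \eqref{A2} holds with each coefficient $k-3$ rounded down to an even number;
\item $n_6+n_8+\cdots\leq n_3$.
\end{enumerate}
\end{cor}

\begin{proof}
The case $n_1=0$ follows from $\sigma\geq0$, and $n_2=0$ falls under case 2. Let $q=n_6+n_8+\cdots$, and let $t\geq0$ be the slack in \eqref{A2}. Then $\sigma\geq t+n_4$, and \eqref{A3} reads $3n_1\leq\nodd-n_3+n_4+q$. Hence $3n_1-\nodd-3\sigma/2\leq q-n_3-t$. Case 2 says $t\geq q$, and case 3 says $n_3\geq q$.
\end{proof}

\begin{cor}\label{cor.power}
Assume \eqref{eq.range}. Let $D$ satisfy \eqref{A2} and \eqref{A3}, with $n_k=\lfloor\lambda k^{-\alpha}\rfloor$ for all $k\geq3$, where $\lambda>0$ and $\alpha>2$. Then some connected $K_\alpha$-supportable graph has degree sequence $D'$ with $\|D-D'\|_1\leq C_\alpha$, where $K_\alpha$ and $C_\alpha$ depend only on $\alpha$.
\end{cor}

\begin{proof}
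Put $\mu=\lambda3^{-\alpha}$. By \eqref{A2} and \eqref{A3} some entry is at least $3$, so $\mu\geq1$ and $n_3\geq\mu/2$. Choose $K\geq3$ with $\sum_{k>K}k(3/k)^\alpha\leq1/2$; this gives \eqref{A1}. Moreover $n_6+n_8+\cdots\leq\mu\sum_{j\geq3}(3/(2j))^2<\mu$. The left side is an integer, so it is at most $\lfloor\mu\rfloor=n_3$, and Corollary \ref{cor.repair} applies.
\end{proof}

Finally, the term $\Delta$ cannot be dropped.

\begin{cor}\label{cor.counter}
Let $\gamma<1$ and $b>0$. For any $D$, the degree sequence $D'$ of any connected supportable graph on $n$ vertices satisfies
\begin{equation}\label{eq.lower}
\|D-D'\|_1\geq n_1-\frac{\nodd}{3}-\frac{2\sigma}{3}-2 .
\end{equation}
In particular, the sequence with $n_1=m$, $n_2=9m$, $n_6=3m$ and no other entries satisfies \eqref{A1}--\eqref{A3} with $K=6$, yet $\|D-D'\|_1\geq m-2$.
\end{cor}

\begin{proof}
We have $\sum_i\psi(d_i)=2\sigma+\nodd-3n_1$, and consecutive values of $\psi$ differ by at most $3$. So \eqref{eq.lower} follows from Theorem \ref{thm.necessary}. In the example, the right side of \eqref{A1} is zero, \eqref{A2} and \eqref{A3} hold with equality, and $\sigma=\nodd=0$.
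\end{proof}

Here $\Delta=m=n/13$, so the best possible error lies between $\Delta-2$ and $2\Delta+O(1)$. For even $m\geq4$ the example is the degree sequence of a connected simple graph. To obtain one, take the cube of a cycle of length $3m$, cut each of $m/2$ chords into two pendant edges, and subdivide one edge $9m$ times. The argument of \cite{BCDL} breaks down on this sequence because its first step removes nearly all the vertices of degree $6$, which its last step needs in order to attach the leaves.

\section{Future Directions}

Under \eqref{A1}--\eqref{A3} with $K$ fixed, bounded error is achievable when $n_1\leq\nodd/3+\sigma/2+O(1)$, and only when $n_1\leq\nodd/3+2\sigma/3+O(1)$. We have not determined what happens between these two bounds. Our lower bound uses nothing about the game beyond Fact \ref{fact.bridge}, so a closer study of overlapping cliques might improve it. It would also be interesting to know whether the answer depends on $\gamma$.

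\appendix
\section*{Appendix A}

\begin{proof}[\emph{\textbf{Proof of Fact \ref{fact.bridge}}}]
Fix a stable configuration, and let $\rho_v$ be the total rate of the events held by $v$. Each host attends her events and is adjacent to her invitees, since otherwise she could cancel an event or an invitation and lose no neighbor.

Suppose $\rho_v>0$, and write $m_u=M^v_{u,v}$ for $u\neq v$. Agent $v$ pays $b\rho_v+c\sum_u m_u$. She could obtain the same values $m_u$ at total rate $\max_u m_u$ by holding the nested events $\{v\}\cup\{u:m_u\geq t\}$ for $0<t\leq\max_u m_u$, each at a rate equal to the length of its interval of $t$. Since $b>0$, it follows that $\rho_v=\max_u m_u$. So we may fix a neighbor $x_v$ who attends all her events. Moreover $\rho_v<\gamma$. Otherwise, dropping from the nested events all invitees with $m_u=\rho_v$ would save $c\rho_v\geq a$ for each of them and would also strictly lower the total rate.

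Now let $uv$ be a local bridge. A third agent who hosted both ends would be a common neighbor, so $u$ and $v$ meet only at their own events. As $\rho_v<1$, agent $u$ holds some event. If $x_u\neq v$, then $x_u\notin N_v$. By adding $x_u$ to all her events, at cost $c\rho_v<a$, agent $v$ would meet $x_u$ whenever she meets $u$, and so would gain a neighbor. This contradicts stability. Hence the only possible local bridge at $u$ is $ux_u$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Corollary \ref{cor.cluster}}}]
Let $W$ be the set of vertices of degree at least two. By Fact \ref{fact.bridge}, the other vertices have distinct neighbors in $W$, so $|W|\geq n/2$. By the same fact, a vertex of degree $d\geq2$ lies in at least $(d-1)/2$ triangles, so at least a fraction $1/d$ of its pairs of neighbors are adjacent. By convexity, the average of $1/\deg v$ over $W$ is at least $|W|/\sum_{v\in W}\deg v\geq1/(2\bar d)$.
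\end{proof}

\end{document}
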